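\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Sensing ac fields at the Heisenberg limit with multiple towers of quantum many-body scars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tower of quantum many-body scars responds resonantly to an AC field tuned to its level
spacing. In the PXP model, a single-tower approximation predicts that the resulting quantum
Fisher information (QFI) eventually decays exponentially with the number of sites $N$.
We show that a scarred chain with several populated towers can instead attain the Heisenberg
limit, including its prefactor. The sensor is a spin-1 XY chain with static nearest-neighbor
couplings, prepared in a N\'eel product state with one rotated site. For an explicit coupling
profile we prove that the resonant QFI is $[1+o(1)]N^2t^2$ for large $N$ and all times
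$t\gg N/J$, where $J$ is the largest coupling. This is the value of a GHZ probe, and the time
scale is the shortest that locality allows. For a static field the same chain asymptotically
saturates the universal precision bound, improving on the fraction $1/4$ previously obtained
from product states with time-independent two-body interactions. With more levels per site,
it comes arbitrarily close to the AC bound $(16/\pi^2)N^2t^2$, which holds for all probe
states and controls. One echo pulse and a single-site measurement extract this precision.
Finally, we show that a product state contained in a single equally spaced tower is restricted
to standard-quantum-limit scaling. All results are analytical and concern unitary dynamics.
\end{abstract}

\maketitle

\section{Introduction}

The precision of a quantum sensor is set by its quantum Fisher information (QFI). For $N$
independent probes interrogated during a time $t$, the QFI grows at most as $Nt^2$, the
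standard quantum limit (SQL). Entanglement raises this to the Heisenberg limit, of order
$N^2t^2$~\cite{GLM,Boixo}. The usual way to reach that limit is to prepare a GHZ state and,
if the field oscillates, to apply a train of synchronized pulses~\cite{PangJordan}. An
interacting system that did both jobs by itself would need much less external control.

Quantum many-body scars are natural candidates. They form towers of nonthermal, nearly
equally spaced eigenstates, which sustain oscillations from simple product
states~\cite{Turner,SI}, and they have been proposed as sensors of static
fields~\cite{Dooley,DPG}. Fibger, Tsypilnikov, de Oliveira and Iemini~\cite{Fibger} extended
this program to AC fields. For the PXP chain prepared in the N\'eel state, they found
numerically a window of quadratic growth of the QFI when a staggered field is resonant with
the tower. Their single-tower approximation, with fitted parameters, gives
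$F/t^2\propto N^{1.82}e^{-0.06N}$. They left open whether further towers can remove the
exponential decay, and called for an analytical treatment that includes them.

Two other works are close to this problem. Lin, Yan, Zu and Zhang~\cite{Lin} rotate one site
of a stationary scar, so that one branch of the state thermalizes while the other stays
fixed. Assuming eigenstate thermalization, the contrast between the branches gives a QFI of
order $N^2$ for a phase imprinted afterwards. Their numerical fit for a Rydberg chain gives a
variance about $4.7$ times the Heisenberg value. Puig \emph{et al.}~\cite{Puig} asked how
closely a product state and a time-independent Hamiltonian can approach the Heisenberg bound
for a static field. They reached $1/4$ of it with a central spin coupled to all others, and
suggested that this fraction is optimal for probes starting in the ground state of the signal
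operator. The amplification of a local perturbation itself is older. It underlies the quantum
domino~\cite{LeeKhitrin,Kay} and the growth of cat states from product scars~\cite{Bocini}.
Domino sensors~\cite{Yoshinaga,Yin} use it to prepare a GHZ-like state, and then switch the
dynamics off.

In this work we construct a scar sensor that attains the Heisenberg limit with no switching
and no thermalization hypothesis. We keep the ingredients of Ref.~\cite{Fibger}: a static
local Hamiltonian, a product initial state and a staggered AC field. We replace the PXP chain
by the spin-1 XY chain, whose towers are exact. Rotating one site of the N\'eel state
populates $N$ further towers, in which a mobile hole reverses the staggered magnetization of
every site it passes. With uniform couplings this already yields at least a quarter of the GHZ
value. Our main step is a coupling profile that keeps the hole near the far end of the chain
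during almost all of any long time interval, although the dynamics is unitary and time
independent. This recovers the missing factor of four, for AC and static fields alike.

Section~\ref{sec:fisher} collects the bounds on the QFI that serve as benchmarks.
Section~\ref{sec:model} introduces the model and its towers. In Sec.~\ref{sec:perf} we derive
the performance of the sensor, with the main result in Eq.~\eqref{eq:main}.
Section~\ref{sec:towers} relates it to the single-tower approximation, and
Sec.~\ref{sec:conc} concludes.

\section{Fisher Information}
\label{sec:fisher}

We estimate the amplitude $h$ in the Hamiltonian
\begin{equation}
 \hat H(t)=\hat H_{\rm scar}+h f(t)\,\hat O ,
\end{equation}
where the waveform $f$ is known, $|f|\le1$, and $\hat O$ is a sum of $N$ single-site terms of
norm at most one. After $\nu$ repetitions, a locally unbiased estimator obeys
$\Delta h\ge1/\sqrt{\nu F}$, where $F$ is the QFI~\cite{BC}. As in Ref.~\cite{Fibger}, we
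evaluate $F$ at $h=0$. For a pure initial state $\ket{\psi_0}$ it is given by the variance of
the Heisenberg signal operator (HSO),
\begin{equation}
 F(t)=4\,{\rm Var}_{\psi_0}\hat S(t),\qquad
 \hat S(t)=\int_0^t f(s)\,e^{i\hat H_{\rm scar}s}\,\hat O\,e^{-i\hat H_{\rm scar}s}\,ds .
 \label{eq:hso}
\end{equation}
Equivalently, $\sqrt F/2$ is the norm of the part of $\partial_h\ket{\psi_h(t)}$ orthogonal to
$\ket{\psi_h(t)}$.

Let $\Delta O(s)$ be the standard deviation of $\hat O$ at time $s$. The triangle inequality
in Eq.~\eqref{eq:hso} gives~\cite{Shi}
\begin{equation}
 \sqrt{F(t)}\le2\int_0^t|f(s)|\,\Delta O(s)\,ds .
 \label{eq:triangle}
\end{equation}
Two benchmarks follow. First, $\Delta O\le N$ implies
\begin{equation}
 F(t)\le F_{\max}(t)=4N^2\Big(\int_0^t|f(s)|\,ds\Big)^2 .
 \label{eq:fmax}
\end{equation}
This bound holds for every initial state and every time-dependent
control~\cite{Boixo,PangJordan}. It equals $4N^2t^2$ for a static field, and it approaches
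$(16/\pi^2)N^2t^2$ for $f=\cos\omega t$ and $\omega t\gg1$. Without pulses, $N$ spins-$1/2$
precessing at the frequency $\omega$ reach asymptotically $N^2t^2$ in their best state, a GHZ
state.

Second, consider a product state evolving in a chain with bounded finite-range interactions.
The Lieb-Robinson bound implies~\cite{BHV,Chu}
\begin{equation}
 \Delta O(s)^2\le C_0N(1+vs),
 \label{eq:LR}
\end{equation}
with $C_0$ and $v$ independent of $N$. For nearest-neighbor couplings of size at most $J$,
one has $v=O(J)$. Hence
\begin{equation}
 F(t)\le4Nt^2\min\{N,\;C_0(1+vt)\}.
 \label{eq:cone}
\end{equation}
In particular, Heisenberg scaling from a product state requires a time at least of order $N/v$.

Below, $C$ denotes a positive numerical constant that may change from line to line. It is
independent of $N$, $t$, $h$, $f$ and all couplings.

\section{Sensor Hamiltonian}
\label{sec:model}

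The sensor is an open chain of $N$ spins-1, with $\hat S^z$ eigenstates
$\ket+,\ket0,\ket-$ and Hamiltonian
\begin{equation}
 \hat H_{\rm scar}=\sum_{j=1}^{N-1}J_j\hat b_j+\frac\Delta2\sum_{j=1}^N\hat S_j^z+\hat W,
 \qquad \hat b_j=\hat S^x_j\hat S^x_{j+1}+\hat S^y_j\hat S^y_{j+1}.
 \label{eq:H}
\end{equation}
For $\hat W=0$ and uniform $J_j$, this is the XY chain whose scars were found by Schecter and
Iadecola~\cite{SI}. The optional term is $\hat W=\sum_j\hat P_j\hat w_j\hat P_j$, where
$\hat P_j=\ket{00}\bra{00}_{j,j+1}$ and the $\hat w_j$ are arbitrary bounded local Hermitian
operators. This projector embedding~\cite{SM} can break the symmetries of the chain without
affecting our results. We assume nothing about the spectrum outside the towers.

We call $\ket0$ a hole and define $\ket\uparrow=(\ket++\ket-)/\sqrt2$ and
$\ket\downarrow=(\ket+-\ket-)/\sqrt2$. Let $\hat\sigma^\alpha$ be the Pauli matrices on these
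two states, extended by zero on the hole. Then $\hat S^z=\hat\sigma^x$,
$(\hat S^x)^2-(\hat S^y)^2=\hat\sigma^z$, and
\begin{equation}
 \hat b=\sum_{\sigma=\uparrow,\downarrow}\ket{\sigma0}\bra{0\sigma}
 +\ket{00}\big(\bra{\uparrow\uparrow}-\bra{\downarrow\downarrow}\big)+{\rm H.c.}
 \label{eq:bond}
\end{equation}
The field couples to the staggered magnetization
\begin{equation}
 \hat O=\sum_{j=1}^N(-1)^{j-1}\hat\sigma^z_j .
\end{equation}

\textit{Exact dynamics.-} Let $\ket{Z_2}=\ket{\uparrow\downarrow\uparrow\cdots}$ be the N\'eel
state. For $x=1,\dots,N$, let $\ket x$ be the state with a hole on site $x$, whose other
$N-1$ sites read $\downarrow\uparrow\downarrow\cdots$ from left to right. It agrees with
$\ket{Z_2}$ to the right of the hole and is reversed to its left, as for a hole in the strongly
coupled Hubbard chain~\cite{OS}. Therefore
\begin{equation}
 \hat O\ket{Z_2}=N\ket{Z_2},\qquad \hat O\ket x=(N+1-2x)\ket x .
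 \label{eq:Ox}
\end{equation}
By Eq.~\eqref{eq:bond}, a bond annihilates antiparallel spins and exchanges a hole with its
neighbor. The space $\mathcal V={\rm span}\{\ket{Z_2},\ket1,\dots,\ket N\}$ is thus invariant
under $\sum_jJ_j\hat b_j$, which acts on it as the hopping operator
\begin{equation}
 \hat K\ket{Z_2}=0,\qquad \hat K\ket x=J_x\ket{x+1}+J_{x-1}\ket{x-1},
\end{equation}
with $J_0=J_N=0$. The rotation $\hat R(\theta)=\exp(-i\theta\sum_j\hat S^z_j/2)$ commutes with
every bond and does not move or create holes. Moreover, $\hat W$ annihilates all states with at
most one hole. For every $\ket\phi\in\mathcal V$ we obtain
\begin{equation}
 e^{-i\hat H_{\rm scar}s}\hat R(\theta)\ket\phi=\hat R(\theta+\Delta s)\,e^{-i\hat Ks}\ket\phi .
 \label{eq:exact}
\end{equation}

\textit{Towers.-} The components of $\ket{Z_2}$ with definite $\sum_j\hat S^z_j$ are the $N+1$
scars of Ref.~\cite{SI}, with spacing $\Delta$. In the same way, each of the $N$ one-hole
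eigenvectors of $\hat K$ splits into a tower of $N$ exact eigenstates with the same spacing,
shifted by its eigenvalue. For $\hat W=0$ these are the one-magnon multiplets of the hidden
SU(2) symmetry of the chain~\cite{KHN}. Altogether the towers contain $N^2+N+1$ of the $3^N$
states.

We prepare the product state
\begin{equation}
 \ket{\psi_0}=\frac{\ket\uparrow+\ket0}{\sqrt2}\otimes\ket{\downarrow\uparrow\downarrow\cdots}
 =\frac{\ket{Z_2}+\ket{1}}{\sqrt2}.
 \label{eq:psi0}
\end{equation}
Half of its weight lies in the N\'eel tower and half in the one-hole towers, for every $N$.
For AC fields we take $f=\cos\omega t$. A field with another known phase, such as the
$\sin\omega t$ of Ref.~\cite{Fibger}, is treated in the same way by starting from the product
state $\hat R(\theta)\ket{\psi_0}$ with the matching angle.

\section{Sensor performance}
\label{sec:perf}

We first bound the QFI in terms of the mean position of the hole. We then choose couplings
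that control this position, and deduce the dependence of the QFI on frequency, size and time.

\subsection{Heisenberg signal operator}

\textit{Contrast between the branches.-} The rotation acts on the probe operator as
\begin{equation}
 \hat R^\dagger(\theta)\hat O\hat R(\theta)=\hat O\cos\theta+\hat O'\sin\theta,\qquad
 \hat O'=\sum_j(-1)^{j-1}\hat\sigma_j^y .
 \label{eq:rot}
\end{equation}
The operator $\hat O'$ maps each basis state of $\mathcal V$ to a sum of at most $N$
orthonormal states, each with one flipped spin and the same hole position. Consequently
\begin{equation}
 \hat O'\mathcal V\perp\mathcal V,\qquad
 \|\hat O'\phi\|\le\sqrt N\,\|\phi\|\quad\text{for }\phi\in\mathcal V .
 \label{eq:Oprime}
\end{equation}
Let $\hat x$ be the position operator of the hole, and define
\begin{equation}
 g(s)=f(s)\cos\Delta s,\qquad G(t)=\int_0^tg(s)\,ds,\qquad
 \bar x(s)=\bra1e^{i\hat Ks}\hat x\,e^{-i\hat Ks}\ket1 .
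\end{equation}
Equations~\eqref{eq:Ox}, \eqref{eq:exact}, \eqref{eq:rot} and \eqref{eq:Oprime} give
\begin{equation}
 \bra{Z_2}\hat S\ket{Z_2}=NG,\qquad
 \bra1\hat S\ket1=\int_0^tg\,(N+1-2\bar x)\,ds,\qquad \bra{Z_2}\hat S\ket1=0 .
\end{equation}
The unit vector $\ket{\psi_\perp}=(\ket{Z_2}-\ket1)/\sqrt2$ is orthogonal to $\ket{\psi_0}$,
so the variance of $\hat S$ is at least $|\bra{\psi_\perp}\hat S\ket{\psi_0}|^2$. Hence
\begin{equation}
 F(t)\ge D(t)^2,\qquad
 D(t)=2\bra{\psi_\perp}\hat S\ket{\psi_0}=\int_0^tg(s)\,[2\bar x(s)-1]\,ds .
 \label{eq:D}
\end{equation}
This is the counterpart, for a signal acting during the evolution, of the contrast bound of
Ref.~\cite{Lin}.

\textit{Uniform couplings.-} Take $J_j=J$ and $f=\cos\omega t$ with $\omega=\Delta$. The
one-hole eigenvalues of $\hat K$ are $E_k=2J\cos q_k$, with $q_k=\pi k/(N+1)$. The $k$th
eigenvector has modulus $c_k=\sqrt{2/(N+1)}\sin q_k$ on both end sites. Reflection symmetry
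gives $x_{kk}=(N+1)/2$. For $k\ne l$, the identity
$[\hat K,[\hat K,\hat x]]=2J^2(\ket N\bra N-\ket1\bra1)$ gives
$|x_{kl}|\le4J^2c_kc_l/(E_k-E_l)^2$. With $y=\sin[(q_k+q_l)/2]$ we also have
\begin{equation}
 c_kc_l\le\frac{2y^2}{N+1},\qquad |E_k-E_l|\ge\frac{4Jy\,|k-l|}{N+1}.
\end{equation}
The function $z(s)=N+1-2\bar x(s)$ therefore satisfies
\begin{equation}
 \Big|\int_0^tz\,ds\Big|\le\sum_{k\ne l}\frac{16J^2c_k^2c_l^2}{|E_k-E_l|^3}
 \le\frac{N+1}{J}\sum_{k\ne l}\frac1{|k-l|^3}\le\frac{3N(N+1)}{J}.
\end{equation}
Since $|z|\le N$ and $|\dot z|\le4J$, integration by parts gives
$|\int_0^tz\cos2\omega s\,ds|\le(N+4Jt)/(2\omega)$. We insert these estimates in
$D=\frac12\int_0^t(1+\cos2\omega s)(N-z)\,ds$ and find
\begin{equation}
 \sqrt{F(t)}\ge\frac{Nt}2-\frac{3N(N+1)}{2J}-\frac{N+2Jt}{2\omega}.
 \label{eq:uniform}
\end{equation}
At fixed $J$ and $\omega$, the uniform chain thus has $F\ge[1-o(1)]N^2t^2/4$ for large $N$ and
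$t\gg N/J$. The factor $1/4$ appears because the hole sits, on average, in the middle of the
chain.

\subsection{Keeping the hole at the far end}

To remove this factor, the hole should spend almost all of its time near $x=N$. It cannot come
to rest there, since the evolution is recurrent. It can, however, move much more slowly there
than elsewhere. For $N\ge27$, set $\epsilon=N^{-2/3}$, $M=\lceil N^{2/3}\rceil$ and $L=N-M$,
and choose
\begin{equation}
 J_x=J\sqrt{a_xa_{x+1}},\qquad
 a_x=\begin{cases}1/N,&x=1,\\ 1,&2\le x\le L,\\ \epsilon,&L<x\le N.\end{cases}
 \label{eq:profile}
\end{equation}
All couplings are at most $J$, and none depends on $t$ or $h$. The weak first bond emits the
hole in a narrow band of energies around zero, and the last $M$ sites form a slow section. The
bond entering that section is the geometric mean of its neighbors, a familiar
impedance-matching rule~\cite{Polanco} that suppresses reflection.

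Let $P(s)=\sum_{x\le L}|\bra xe^{-i\hat Ks}\ket1|^2$ be the probability of finding the hole
outside the slow section. We now prove that, for every $t>0$,
\begin{equation}
 \frac1t\int_0^tP(s)\,ds\le C\eta,\qquad \eta=N^{-1/3}+\frac{N}{Jt}.
 \label{eq:dwell}
\end{equation}
The proof takes place in the one-hole sector and has three steps. We call $|E|\le\epsilon J$
the energy window.

\textit{(i) The initial state lies mostly in the window.} Let $r=\lfloor N^{2/3}/4\rfloor$.
Then $r\ge N^{2/3}/8$ and $2r+2\le L$. Consider
\begin{equation}
 \ket\zeta=\ket1+\frac1{\sqrt N}\sum_{m=1}^r(-1)^m\Big(1-\frac{m-1}r\Big)\ket{2m+1}.
\end{equation}
In $\hat K\ket\zeta$ the two contributions on site $2$ cancel. The only nonzero entries are on
the sites $4,6,\dots,2r+2$, and each has modulus $J/(r\sqrt N)$. Thus
$\|\hat K\zeta\|=J/\sqrt{Nr}$, while $\|\ket\zeta-\ket1\|\le\sqrt{r/N}$. If $\hat Q$ projects
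on the eigenvalues outside the window, then
\begin{equation}
 \|\hat Q\ket1\|^2\le\Big(\sqrt{\frac rN}+\frac1{\epsilon\sqrt{Nr}}\Big)^2\le12\,N^{-1/3}.
 \label{eq:step1}
\end{equation}

\textit{(ii) Eigenvectors in the window lie mostly in the slow section.} Let $u$ be a real
normalized eigenvector with eigenvalue $E$ in the window, and put $v_x=\sqrt{a_x}\,u_x$. The
eigenvalue equation becomes
\begin{equation}
 v_{x-1}+v_{x+1}=\lambda_xv_x,\qquad\lambda_x=\frac{E}{Ja_x},\qquad v_0=v_{N+1}=0 .
\end{equation}
Multiplying it by $v_{x+1}-v_{x-1}$ gives
\begin{equation}
 v_{x-1}^2+v_x^2-\lambda_xv_{x-1}v_x=v_x^2+v_{x+1}^2-\lambda_xv_xv_{x+1}.
 \label{eq:invariant}
\end{equation}
The coefficient $\lambda_x$ is constant on $2\le x\le L$ and on $L<x\le N$, so this quadratic
form is conserved along each of the two sections. In both, $|\lambda_x|\le1$, and the form
lies between $1/2$ and $3/2$ times the sum of the two squares. With $\rho_x=v_x^2+v_{x+1}^2$,
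it follows that
\begin{equation}
 \rho_x\le3\rho_L\quad(1\le x\le L),\qquad \rho_x\ge\rho_L/3\quad(L\le x\le N).
\end{equation}
Normalization gives $M\rho_L/3\le\sum_{x>L}\rho_x\le2\epsilon\sum_{x>L}u_x^2\le2\epsilon$.
Therefore
\begin{equation}
 \sum_{x\le L}u_x^2=Nv_1^2+\sum_{x=2}^Lv_x^2\le6N\rho_L\le\frac{36N\epsilon}M\le36\,N^{-1/3}.
 \label{eq:step2}
\end{equation}

\textit{(iii) Interference between eigenvectors is bounded.} Deleting sites $1$ and $L$ leaves
two uniform chains, one with $L-2$ sites and hopping $J$, the other with $M$ sites and hopping
$\epsilon J$. A uniform chain with $n$ sites and hopping $J'$ has eigenvalues
$2J'\cos[\pi k/(n+1)]$. Those in $[-J',J']$ are separated by at least $\sqrt3\pi J'/(n+1)$.
For both chains this exceeds $\delta=JN^{-4/3}$. By Cauchy interlacing, restoring a site
changes the number of eigenvalues in any interval by at most one. An interval of length
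$\delta$ thus contains at most four eigenvalues of $\hat K$ belonging to the window. With $k$
and $l$ restricted to the window, we get
\begin{equation}
 B\equiv\max_k\sum_l\frac1{1+t^2(E_k-E_l)^2}\le8\sum_{m\ge0}\frac1{1+t^2\delta^2m^2}
 \le8+\frac{4\pi}{t\delta}.
 \label{eq:B}
\end{equation}
The part of $\bra xe^{-i\hat Ks}\ket1$ coming from the window is
$A_x(s)=\sum_kd_ke^{-iE_ks}$, with $d_k=u^k_1u^k_x$. Using $2|d_kd_l|\le d_k^2+d_l^2$,
\begin{equation}
 \int_0^t|A_x|^2ds\le e\int_{-\infty}^\infty e^{-|s|/t}|A_x|^2ds
 =\sum_{k,l}\frac{2e\,t\,d_kd_l}{1+t^2(E_k-E_l)^2}\le2e\,tB\sum_kd_k^2 .
\end{equation}
We sum over $x\le L$, and use Eq.~\eqref{eq:step2} and $\sum_k(u_1^k)^2\le1$. Since
$P(s)\le2\sum_{x\le L}|A_x(s)|^2+2\|\hat Q\ket1\|^2$, we obtain
\begin{equation}
 \frac1t\int_0^tP(s)\,ds\le(144\,e\,B+24)\,N^{-1/3}.
\end{equation}
Equation~\eqref{eq:B} and $N^{-1/3}/(t\delta)=N/(Jt)$ complete the proof of
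Eq.~\eqref{eq:dwell}.

\textit{Consequence for the QFI.-} The positive quantity $2N+1-2x$ is at most $2M$ in the slow
section and at most $2N$ elsewhere. Equations~\eqref{eq:D} and \eqref{eq:dwell} then give
\begin{equation}
 |D-2NG|\le2Mt+2N\int_0^tP(s)\,ds\le CNt\eta .
 \label{eq:DG}
\end{equation}

We can also follow the state at finite $h$. Let $\hat\tau$ equal $+1$ on $\ket{Z_2}$ and $-1$ on
the states $\ket x$. It commutes with $\hat K$. Define
\begin{equation}
 \ket{\chi_h(s)}=\hat R(\Delta s)\ket{\phi_h(s)},\qquad
 \ket{\phi_h(s)}=e^{-ihNG(s)\hat\tau}e^{-i\hat Ks}\ket{\psi_0}.
\end{equation}
By Eqs.~\eqref{eq:exact} and \eqref{eq:rot},
\begin{equation}
 [\hat H(s)-i\partial_s]\ket{\chi_h}
 =hf(s)\,\hat R(\Delta s)\big[(\hat O-N\hat\tau)\cos\Delta s+\hat O'\sin\Delta s\big]\ket{\phi_h}.
\end{equation}
By Eqs.~\eqref{eq:Ox} and \eqref{eq:Oprime}, this vector has norm at most
$|h|[2M+2N\sqrt{P(s)}+\sqrt N]$. Duhamel's formula bounds the distance between $\chi_h(t)$ and
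the true state $\psi_h(t)$ by the time integral of this norm. The Cauchy-Schwarz inequality and
Eq.~\eqref{eq:dwell} yield, for every $h$,
\begin{equation}
 \|\psi_h(t)-\chi_h(t)\|\le C|h|Nt\sqrt\eta .
 \label{eq:state}
\end{equation}
The two states coincide at $h=0$, so their $h$ derivatives there differ in norm by at most
$CNt\sqrt\eta$. The QFI of $\chi_h$ is $4N^2G^2$, because $\hat\tau$ has unit variance. This
gives an upper bound on $F$, while Eqs.~\eqref{eq:D} and \eqref{eq:DG} give a lower bound.

We have proved our main result. For the couplings \eqref{eq:profile} and the product state
\eqref{eq:psi0},
\begin{equation}
 \boxed{\;2N|G(t)|-CNt\,\eta\;\le\;\sqrt{F(t)}\;\le\;2N|G(t)|+CNt\sqrt\eta\;}
 \label{eq:main}
\end{equation}
for all $N\ge27$, all $t>0$, all $\Delta$ and $\hat W$, and every waveform with $|f|\le1$.
Here $G(t)=\int_0^tf(s)\cos\Delta s\,ds$ and $\eta=N^{-1/3}+N/(Jt)$. When $\eta$ is small, the
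whole chain behaves as one qubit that accumulates the phase $2hNG$.

\subsection{Frequency Scanning}
\label{sec:freq}

\textit{Resonant field.-} For $f=\cos\omega t$ and $\omega,\Delta>0$,
\begin{equation}
 2G(t)=\frac{\sin(\omega-\Delta)t}{\omega-\Delta}+\frac{\sin(\omega+\Delta)t}{\omega+\Delta}.
\end{equation}
In the limit $N\to\infty$, $Jt/N\to\infty$ and $t\Delta\to\infty$, Eq.~\eqref{eq:main} gives
the line shape
\begin{equation}
 \frac{F(t)}{N^2t^2}=\left[\frac{\sin(\omega-\Delta)t}{(\omega-\Delta)t}\right]^2+o(1).
 \label{eq:line}
\end{equation}
At resonance $F=[1+o(1)]N^2t^2$, which is the GHZ value. There is no decay with $N$, and the
window of quadratic growth in time has no upper end.

\textit{Static field.-} For $\Delta=0$ and $f=1$ we have $G=t$, and hence
\begin{equation}
 1-C\eta\le F(t)/F_{\max}(t)\le1 .
 \label{eq:dc}
\end{equation}
A product state and time-independent two-body interactions therefore saturate the universal
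bound asymptotically, compared with the fraction $1/4$ of Ref.~\cite{Puig}. Only nearest
neighbors need to interact.

The same holds for a probe that starts in a ground state of the signal operator. Remove the
term $j=1$ from $\hat O$ and reverse the overall sign. This changes $\sqrt F$ by at most $2t$,
and it makes $\ket{\psi_0}$ a ground state of the new operator, in a threefold degenerate
level. The fraction $1/4$ is thus not optimal in general for such probes.

\textit{Higher harmonics.-} At resonance, $N^2t^2$ is a fraction $\pi^2/16$ of $F_{\max}$. The
reason is that the magnetization oscillates as a cosine, while Eq.~\eqref{eq:fmax} requires a
square wave. This last factor can be recovered without pulses, using a probe operator that also
connects more distant levels of each tower.

Let each site carry a hole state and a spin $\hat{\mathbf T}$ of length $n/2$, with $n$ odd.
Take
\begin{equation}
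 \hat H_{\rm scar}=\sum_jJ_j\sum_\sigma\big(\ket{\sigma0}\bra{0\sigma}+{\rm H.c.}\big)_{j,j+1}
 +\Delta\sum_j\hat T^x_j+\hat W,\qquad
 \hat O=\sum_j(-1)^{j-1}\,{\rm sgn}\,\hat T_j^z .
 \label{eq:swap}
\end{equation}
Here $\sigma$ runs over the $n+1$ spin states, and the spin operators vanish on the hole. Each
term of $\hat O$ still has norm one, so $F_{\max}$ is unchanged. Now let $\uparrow,\downarrow$
denote $T^z=\pm n/2$, and let $\hat R(\theta)=\exp(-i\theta\sum_j\hat T_j^x)$. The bonds
commute with $\hat R$ and act on $\mathcal V$ as $\hat K$, so Eq.~\eqref{eq:exact} still holds.

Let $m(\theta)$ be the mean of ${\rm sgn}\,\hat T^z$ in the rotated state $\uparrow$. In the
rotated state $\downarrow$ the mean is $-m(\theta)$. The operator $\hat R^\dagger\hat O\hat R$
does not move holes, so its matrix on $\mathcal V$ is diagonal, with the entries of
Eq.~\eqref{eq:Ox} multiplied by $m(\theta)$. Equations~\eqref{eq:D} and \eqref{eq:DG} therefore
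hold with $g(s)=f(s)\,m(\Delta s)$.

In the rotated state $\uparrow$, the variable $2T^z$ is distributed as a sum of $n$ independent
signs of mean $\cos\theta$. By Hoeffding's inequality~\cite{Hoeffding}, its sign differs from
that of $\cos\theta$ with probability at most $e^{-n\cos^2\theta/2}$. Using
$2u/\pi\le\sin u\le u$ on $[0,\pi/2]$, we find
\begin{equation}
 \int_0^{2\pi}\frac{d\theta}{2\pi}\,m(\theta)\cos\theta
 \ge\frac2\pi-\frac4\pi\int_0^{\pi/2}\sin u\;e^{-n\sin^2u/2}\,du\ge\frac2\pi-\frac\pi n .
\end{equation}
At resonance, this gives $G\ge(2/\pi-\pi/n)t-C/\omega$. Since
$\sqrt{F_{\max}}\le2N(2t/\pi+C/\omega)$, we conclude that
\begin{equation}
 1-C\Big(\frac1n+N^{-1/3}+\frac N{Jt}+\frac1{\omega t}\Big)\le\frac{F(t)}{F_{\max}(t)}\le1 .
 \label{eq:ultimate}
\end{equation}
For any fixed tolerance, a fixed local dimension suffices. No entangled preparation and no
control sequence can then outperform this static chain, for the same probe operator, by more
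than that tolerance.

\subsection{Finite-Size Scaling}

By Eq.~\eqref{eq:cone}, the time scale $N/J$ in Eq.~\eqref{eq:main} cannot be shortened by more
than a constant factor. At earlier times, the bound \eqref{eq:cone} is attained up to a constant
by dividing the spin-1 chain into blocks, as was done for domino states in Ref.~\cite{Yin}.

Take $\hat W=0$, $\omega=\Delta$ and $\omega t\ge1$, so that $G\ge t/4$. By
Eq.~\eqref{eq:main}, there are numerical constants $\ell_0$ and $c_0$ such that a chain of
length $\ell$ has $F\ge\ell^2t^2/16$ whenever $\ell_0\le\ell\le c_0Jt$. Put
$\ell=\min\{N,\lfloor c_0Jt\rfloor\}$. If $\ell\ge\ell_0$, form
$\lfloor N/\ell\rfloor\ge N/(2\ell)$ decoupled blocks, each with the couplings
\eqref{eq:profile} and the state \eqref{eq:psi0} for its own length. Additivity of the QFI
gives $F\ge N\ell t^2/32$. If $\ell<\ell_0$, decoupled sites in the state $\ket+$ give
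$F\ge4NG^2\ge Nt^2/4$.

Combining both cases with Eq.~\eqref{eq:cone}, the optimum over product states and static
couplings $|J_j|\le J$ is
\begin{equation}
 F_{\rm opt}(t)=\Theta\big(Nt^2\min\{N,\,1+Jt\}\big).
 \label{eq:opt}
\end{equation}
It passes from $Nt^2$ through $NJt^3$ to $N^2t^2$.

At fixed $t$, Eq.~\eqref{eq:opt} is linear in $N$, in agreement with the shot-noise bound
derived in Ref.~\cite{Shi}. That work further inferred that short-range Hamiltonians and
separable states remain shot-noise limited in the long-time regime.
Equations~\eqref{eq:uniform} and \eqref{eq:dc} show that this inference does not hold in
general, because the limits of large $N$ and large $t$ do not commute.

\subsection{Readout and preparation errors}

\textit{Single-site readout.-} The QFI above is reached with no control, but it allows for an
arbitrary final measurement. An echo~\cite{Davis,Lin} brings the information back to the first
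site. At time $t/2$, with the signal still on, apply the on-site phase pulse
\begin{equation}
 \hat X=\prod_{j\ {\rm even}}\big(1-2\ket0\bra0_j\big).
\end{equation}
It commutes with $\hat R$ and $\hat O$, fixes $\ket{Z_2}$ and $\ket1$, and satisfies
$\hat X\hat K\hat X=-\hat K$. For $s>t/2$, the vector $e^{-i\hat Ks}\ket{\psi_0}$ is therefore
replaced by $\hat Xe^{-i\hat K(t-s)}\ket{\psi_0}$. The hole retraces its path while the spins
keep precessing. In $P$ and $\bar x$ the argument $s$ becomes $\min\{s,t-s\}$. Applying
Eq.~\eqref{eq:dwell} at time $t/2$ shows that Eqs.~\eqref{eq:DG} and \eqref{eq:state} remain
valid.

At time $t$, measure the single-site observable
$\hat Y=\hat R(\Delta t)\,\hat y\,\hat R^\dagger(\Delta t)$, where
$\hat y=i\ket0\bra\uparrow_1-i\ket\uparrow\bra0_1$. Since
$\hat y\ket{\psi_0}=-i\ket{\psi_\perp}$, at $h=0$ we have
\begin{equation}
 \langle\hat Y\rangle=0,\qquad\langle\hat Y^2\rangle=1,\qquad
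 \partial_h\langle\hat Y\rangle=i\bra{\psi_0}[\hat S,\hat y]\ket{\psi_0}=D ,
 \label{eq:slope}
\end{equation}
with $\hat S$ and $D$ taken along the echoed evolution. Error propagation gives
$\Delta h=1/(|D|\sqrt\nu)$, so this measurement attains the lower bound in
Eq.~\eqref{eq:main}. At finite $h$, Eq.~\eqref{eq:state} gives
\begin{equation}
 \big|\langle\hat Y\rangle-\sin(2hNG)\big|\le C|h|Nt\sqrt\eta .
\end{equation}
The sensor thus reproduces a full GHZ Ramsey fringe on the range $|h|=O(1/Nt)$.

\textit{Imperfect N\'eel order.-} Consider the model \eqref{eq:swap} with $n=1$, which is the
spin-1 chain without the pair term of Eq.~\eqref{eq:bond}. Suppose that each spin $j\ge2$ is
flipped independently with probability $p<1/2$ during the preparation. Write $\xi_j=-1$ for a
flipped spin and $\xi_j=1$ otherwise. The bonds now annihilate every pair of spins, so the hole
moves with the same $\hat K$ through every pattern. The difference in $\hat O$ between the two
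branches becomes $1+2\sum_{j=2}^x\xi_j$ in place of $2x-1$. Equation~\eqref{eq:slope} holds for
each pattern with this replacement. After averaging over patterns, $\hat Y$ still has zero mean
and unit variance, and
\begin{equation}
 \partial_h\langle\hat Y\rangle=(1-2p)D+2pG .
\end{equation}
At resonance, the Fisher information of this readout is therefore at least
$[1-o(1)](1-2p)^2N^2t^2$. In this variant, Heisenberg scaling survives a finite density of
spin-flip errors, even though the overlap with the ideal state is exponentially small.

\section{Beyond the single tower approximation}
\label{sec:towers}

We finally explain why several towers are necessary. The statements of this section apply to
any chain with bounded finite-range interactions.

\textit{(i) One tower gives at most SQL scaling.} Suppose that a product state is a
superposition of eigenstates whose energies differ by integer multiples of $\Delta>0$. It
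returns to itself, up to a phase, after each period $2\pi/\Delta$. Then $\Delta O(s)$ is
periodic, and Eq.~\eqref{eq:LR} is needed only during the first period.
Equation~\eqref{eq:triangle} gives
\begin{equation}
 F(t)\le4C_0\,(1+2\pi v/\Delta)\,Nt^2
 \label{eq:nogo}
\end{equation}
for every time, every waveform and every probe operator of the form considered here. Perfect
revivals with an $N$-independent period thus exclude superlinear scaling. This applies in
particular to $\ket{Z_2}$ in the chain \eqref{eq:H}, so rotating one site gains a factor of
order $N$.

\textit{(ii) The gain is a variance between towers.} Let $f$ have period $T=2\pi/\omega$. Let
$\hat\Pi_\ell$ be the eigenprojectors of $\hat U=e^{-i\hat H_{\rm scar}T}$. Each of them
collects one tower of levels that are congruent modulo $\omega$. Since
$\hat S(kT)=\sum_{m=0}^{k-1}\hat U^{-m}\hat S(T)\hat U^m$, the blocks of $\hat S$ between
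different towers are bounded geometric sums. At fixed $N$, therefore,
\begin{equation}
 \lim_{t\to\infty}\frac{\hat S(t)}t=\sum_\ell\hat A_\ell,\qquad
 \hat A_\ell=\frac1T\,\hat\Pi_\ell\hat S(T)\hat\Pi_\ell .
\end{equation}
This is the stroboscopic form of the pinching formula for static fields~\cite{Puig}. Let
$p_\ell=\|\hat\Pi_\ell\psi_0\|^2$. Let $\alpha_\ell$ and $\beta_\ell$ be the mean and variance
of $\hat A_\ell$ in the normalized state $\hat\Pi_\ell\ket{\psi_0}/\sqrt{p_\ell}$, and put
$\bar\alpha=\sum_\ell p_\ell\alpha_\ell$. The law of total variance gives
\begin{equation}
 \lim_{t\to\infty}\frac{F(t)}{4t^2}
 =\sum_\ell p_\ell\beta_\ell+\sum_\ell p_\ell(\alpha_\ell-\bar\alpha)^2 .
 \label{eq:multi}
\end{equation}

If the HSO is truncated to one tower of weight $p_1$, the right-hand side becomes
$p_1\beta_1+p_1(1-p_1)\alpha_1^2$. Both $\beta_1$ and $\alpha_1^2$ are at most $N^2$. When
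$p_1$ decays exponentially with $N$, so does any such truncation, whatever the true QFI may be.
This is the structure of the estimate in Ref.~\cite{Fibger}. When $p_1=1$, on the other hand,
Eq.~\eqref{eq:nogo} applies. Our sensor avoids both limitations. The state \eqref{eq:psi0}
keeps the weight of the N\'eel tower at $1/2$ for every $N$, and the profile
\eqref{eq:profile} gives the two branches opposite responses per unit time, close to $N/2$ and
$-N/2$.

\section{Conclusion}

We have shown that a scarred chain with static nearest-neighbor couplings, started in a product
state, can sense an AC field at the Heisenberg limit. In the spin-1 XY chain the resonant QFI
tends to the GHZ value $N^2t^2$ once $t\gg N/J$, the shortest time scale compatible with
locality. For static fields it saturates the bound that holds for all states and controls, and
with more levels per site it comes arbitrarily close to that bound for AC fields too. The gain
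comes from the different responses of distinct towers, and no single equally spaced tower
containing a product state can provide it.

The results have three limitations. They concern unitary dynamics, and the two branches are as
sensitive to uncorrelated dephasing during the interrogation as those of a GHZ
state~\cite{Huelga}. The optimal prefactors are asymptotic statements: we have not optimized
the constants or the correction $N^{-1/3}$, nor studied disorder in the couplings. Lastly, we
have not determined the long-time scaling of the PXP chain itself. For that model,
Eq.~\eqref{eq:cone} rules out superlinear growth at fixed time, and Eq.~\eqref{eq:multi}
identifies the terms that a single-tower truncation omits. Whether a local defect in its
N\'eel state produces an extensive contrast between towers is a natural next question.

\end{document}
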